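\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\Ntrop}{N_D^{\mathrm{trop}}}
\newcommand{\Nhol}{N_D^{\mathrm{hol}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\begin{document}
\title{Disc counting on toric varieties via metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishinou proved that, near a toric degeneration, the number of holomorphic
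discs with boundary on a torus fiber and with given incidence conditions
equals a weighted number of tropical curves with a stop.
We give an elementary proof in every dimension and degree.
The discs are Blaschke products.
The triangle inequality for their zeros shows that each disc lies near a
tropical curve, and the contraction principle counts the discs near a given
tropical curve.
\end{abstract}
\maketitle
\tableofcontents

\noindent
\textbf{Notation.}
$N$ is a lattice of rank $n\ge2$ and $D$ is the closed unit disc.
For a lattice $\Lambda$ we put $\G(\Lambda)=\Lambda\otimes\C^*$ and
$c^v=v\otimes c$.
The map $\exp:\Lambda_\C\to\G(\Lambda)$ has kernel $2\pi\ii\Lambda$, the
maximal compact subgroup is $\G_\R(\Lambda)$, and $\chi^\mu$ is the character
given by $\mu\in\mathrm{Hom}(\Lambda,\Z)$.
The linear space parallel to an affine space $A$ is $L(A)$.
The degeneration parameter is $t\in\C^*$, and $\lambda=-\log|t|$.
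The symbols $O(\cdot)$ and $o(\cdot)$ refer to $t\to0$, with bounds that
depend only on the degree and the constraints.

\section{Introduction}

Mikhalkin \cite{M} and Nishinou and Siebert \cite{NS} showed how to count
closed curves in toric varieties by tropical curves.
Nishinou \cite[Theorem 9.2]{Ni} proved the analogue for discs with boundary on
a Lagrangian torus fiber.
Here the tropical curves have a stop, and the two counts agree in the fibers
of a toric degeneration close to the central one.
His proof constructs degenerate discs in the central fiber, counts their log
structures, and smooths them by a log deformation theory for bordered surfaces.
Gromov compactness and an analytic continuation argument then show that no
disc has been missed.

In this paper we prove the theorem without these tools and without the central
fiber.
We compare two formulas, one for a disc and one for a tropical curve:
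\[
 \varphi(x)=\varphi(x_0)\prod_j b(x,z_j)^{v_j},\qquad
 h(y)=h(o)+\sum_j\length([o,y]\cap R_j)\,v_j .
\]
Here $b$ is a Blaschke factor, $o$ is the stop, and $R_j$ is the ray from $o$
to the $j$-th end.
The main point is that $|b|$ is a metric bounded by $1$.
It follows that for \emph{every} configuration of points, the numbers
$-\log|b|$ are the lengths in the second formula for some tree, up to a bounded
error.
This takes the place of compactness, and no limit curves or bubbles have to be
studied.
Near a given tree the incidence equations are a small perturbation of monomial
equations, so the number of solutions is a determinant.
This takes the place of deformation theory.

The closest earlier argument is Tyomkin's proof \cite{T} of the theorem of
\cite{NS}; see \cite{G,R} for other proofs in the closed case.
He uses coordinates adapted to a rooted tree, in which the equations deform a
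homomorphism of tori, and Section 6 borrows this idea.
His proof is algebraic and takes place over a valued field, whereas the
conditions on a disc involve complex conjugation and inequalities.
The description of discs by Blaschke products is due to Cho and Oh \cite{CO}
and is also used in \cite{Ni}.
Lemma \ref{approx} is a form of Gromov's approximation by trees
\cite[\S2.2]{GH}, and the use of the determinant of an evaluation map as a
multiplicity follows Gathmann and Markwig \cite{GM}.
Later correspondence theorems for discs include those of Hong, Lin and Zhao
\cite{HLZ} for toric Fano surfaces, by Floer theory, and of Venugopalan and
Woodward \cite{VW} for almost toric four-manifolds, by neck stretching.
No result from any of these works is assumed below.

The sections are arranged as follows.
In Sections 2 and 3 we describe tropical curves by metric trees and identify
Nishinou's weight with a determinant.
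In Section 4 we write down the equations for the discs.
In Section 5 we pass from discs to trees, and in Section 6 from trees to discs.
Section 7 contains the main theorem and some examples.

\section{Tropical curves with a stop and metric trees}

Fix a degree $\Delta$, that is, a list $v_1,\dots,v_e\in N\setminus\{0\}$ with
$e\ge1$, in which $v$ occurs $\Delta(v)$ times.
Fix also $l\ge0$ and $p\in N_\Q$.
Put
\[
 r=e+l-1,\qquad \Delta!=\prod_v\Delta(v)!.
\]

\begin{defn}\label{tropical}
Let $\Gamma$ be a finite tree with $e$ unbounded edges, no divalent vertex and
exactly one univalent vertex $o$, with positive integral weights $w(E)$ on its
edges.
Orient each edge $E$ away from $o$, from $\del^-E$ to $\del^+E$.
A \emph{tropical curve with a stop} at $p$ is a proper map $h:\Gamma\to N_\R$
with $h(o)=p$ which embeds each edge $E$ in a line, with primitive direction
$u_E\in N$.
At each vertex other than $o$, the incoming vector $w(E)u_E$ must be the sum of
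the outgoing ones.

The curve has \emph{degree} $\Delta$ if its unbounded edges can be numbered so
that the $j$-th has $w(E)u_E=v_j$.
Such a numbering is a \emph{labelling}.
A \emph{marking} is a list of edges $\mathbf E=(E_1,\dots,E_l)$.
\end{defn}

\begin{defn}
A \emph{marked tree} is a metric tree $\Gamma$ which is the union of distinct
rays $R_1,\dots,R_e\simeq[0,\infty)$ starting at a common root $o$, together
with points $y_{e+1},\dots,y_{e+l}\in\Gamma$, the \emph{marks}.
It is \emph{simple} if $o$ is univalent, all branch points are trivalent, and
no mark is the root or a branch point.
\end{defn}

Curves and trees are taken up to isomorphism.
A marked tree carries the map
\begin{equation}\label{h}
 h(y)=p+\sum_{j=1}^e\length([o,y]\cap R_j)\,v_j,
\end{equation}
whose derivative along an edge $E$ is $v_E=\sum_{j:\,E\subset R_j}v_j$.
If $o$ is univalent and no $v_E$ vanishes, this is a labelled tropical curve
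with $w(E)u_E=v_E$.
Conversely, balancing gives $w(E)u_E=v_E$ on every labelled tropical curve, so
it has the form \eqref{h} for a unique metric.

\subsection{Coordinates}
For $2\le m\le e$ let $y_m$ be the point where $R_m$ leaves
$R_1\cup\dots\cup R_{m-1}$.
For $m>e$ put $R_m=[o,y_m]$.
Let $s_m$ be the distance from $o$ to $y_m$, so that
$s=(s_2,\dots,s_{e+l})\in\R^r_{\ge0}$, and put
\[
 (m|j)=\length(R_m\cap R_j)\in[0,\infty].
\]
We call $(m,j)$ a \emph{pair} if $j<m$ and $j\le e$.
For each $m\ge2$ choose a pair $(m,\kappa(m))$ with $y_m\in R_{\kappa(m)}$.
Then
\begin{equation}\label{min}
 (m|j)=\min\{s_m,\ (\kappa(m)|j)\}\qquad\text{for every pair }(m,j).
\end{equation}
Any $\kappa$ and any $s\in\R^r_{\ge0}$ define a marked tree $\Gamma(\kappa,s)$.
Namely, start with $R_1$, and for $m=2,3,\dots$ place $y_m$ on $R_{\kappa(m)}$
at distance $s_m$ from $o$, attaching a new half line there if $m\le e$.
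The numbers $(m|j)$ for all pairs determine the marked tree, since
$s_m=\max_j(m|j)$ and any maximizing $j$ can serve as $\kappa(m)$.

\subsection{Chambers}
Fix $\kappa$, and for each pair with $j\ne\kappa(m)$ decide which entry in
\eqref{min} is to be the minimum.
By recursion this gives indices $c(m,j)\le m$ with
\[
 (m|j)=s_{c(m,j)}.
\]
The decisions are correct on a closed polyhedral cone $\sigma\subset\R^r$,
defined by the inequalities $s_m\ge0$ and by one comparison of two different
coordinates for each decision.
We call $\sigma$, together with $\kappa$ and $c$, a \emph{chamber}.
There are finitely many chambers, and those with a given $\kappa$ cover
$\R^r_{\ge0}$.

A tie in \eqref{min} says that $R_j$ leaves $R_{\kappa(m)}$ at $y_m$.
So ties occur exactly when some $y_m$ is placed at a branch point which is
already there.
Therefore \emph{a point of $\sigma$ gives a simple tree if and only if all the
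inequalities defining $\sigma$ are strict at that point.}

\section{Constraints for marked trees}

\subsection{General constraints}
Let $A_1,\dots,A_l\subset N_\Q$ be affine subspaces with $\dim A_i=n-d_i-1$,
where $d_i\ge0$ and $\sum d_i=e-1$.
A marked tropical curve \emph{matches} the constraint if
$h(E_i)\cap A_i\ne\emptyset$ for all $i$, and a marked tree matches it if
$h(y_{e+i})\in A_i$ for all $i$.
(Here $A_i$ is identified with its closure in $N_\R$.)
Choose $a_i\in A_i$ and put
\[
 \Lambda_i=N/(L(A_i)\cap N),\qquad \Lambda=\prod_{i=1}^l\Lambda_i,\qquad
 a=(a_i-p)_i\in\Lambda_\Q.
\]
The rank of $\Lambda$ is $\sum(d_i+1)=r$.
By \eqref{h}, a marked tree $\Gamma$ matches if and only if $\ev(\Gamma)=a$,
where
\[
 \ev(\Gamma)=\Big(\sum_{j=1}^e(e+i\,|\,j)\,v_j\Big)_i\in\Lambda_\R .
\]
On a chamber $\sigma$ this is the integral linear map
\begin{equation}\label{M}
 M_\sigma s=\Big(\sum_{j=1}^e s_{c(e+i,j)}\,v_j\Big)_i,\qquad
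 M_\sigma:\Z^r\to\Lambda .
\end{equation}

\begin{defn}\label{general}
Let $\mathcal T$ be the set of matching marked trees.
The constraint is \emph{general} if every tree in $\mathcal T$ is simple.
\end{defn}

\begin{lem}\label{invertible}
If the constraint is general and $a\in M_\sigma(\sigma)$, then
$\det M_\sigma\ne0$.
In particular $\mathcal T$ is finite.
\end{lem}

\begin{proof}
If $M_\sigma$ has a kernel, then $M_\sigma^{-1}(a)$ contains a line meeting
$\sigma$.
This line is not contained in $\sigma\subset\R^r_{\ge0}$, so it has a point in
$\sigma$ where one of the inequalities is an equality.
That point is a matching tree which is not simple.
\end{proof}

For $\Gamma\in\mathcal T$ we take each $\kappa(m)$ as small as possible.
Since there are no ties, this determines a chamber $\sigma$, and we put
$M_\Gamma=M_\sigma$.

The next lemma serves only to compare Definition \ref{general} with
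\cite[Definition 3.4]{Ni}.
There the stopping edge is prolonged to an end with vector
$v_0=-\sum v_j\ne0$, and the requirements include the following.
\begin{itemize}
\item[$(*)$] Every genus zero tropical curve without stop, with ends
$v_0,\dots,v_e$, which meets $p$ and all the $A_i$ is trivalent and maps no
vertex to $\{p\}\cup\bigcup A_i$.
\end{itemize}

\begin{lem}\label{compare}
Assume $(*)$, and assume $p\notin A_i$ whenever $d_i=0$.
Then the constraint is general.
\end{lem}

\begin{proof}
Let $\Gamma\in\mathcal T$.
Attach an end with vector $v_0$ at $o$ and collapse the edges with $v_E=0$.
This gives a curve as in $(*)$.
It has no vertex over $p$, so $o$ is univalent in $\Gamma$, and the edge at $o$
has $v_E=-v_0\ne0$.
Collapsing any other bounded edge would create a vertex of valence at least
four.
So nothing is collapsed, the branch points of $\Gamma$ are trivalent, and none
of them is a mark.
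Thus a matching tree can fail to be simple only by having a mark at $o$.

It remains to show that $I=\{i\mid p\in A_i\}$ is empty if
$\mathcal T\ne\emptyset$.
Otherwise, forget the marks and constraints indexed by $I$.
The number of coordinates drops by $|I|$, and the rank of $\Lambda$ by
$\sum_I(d_i+1)>|I|$.
So each new $M_\sigma$ has a kernel, and the proof of Lemma \ref{invertible}
gives a non-simple tree matching the remaining constraints.
None of its marks is at $o$.
Restoring the forgotten marks at $o$ contradicts the first paragraph.
\end{proof}

From now on the constraint is general.

\subsection{Weights}
We recall the weight of a matching marked tropical curve from
\cite[\S9.1]{Ni}.
In the products below $E$ runs over the bounded edges, which include the edge
at $o$ when $e\ge2$.
Put $K_i=(\Q u_{E_i}+L(A_i))\cap N$, and let $\delta_i$ be the index of
$\Z u_{E_i}+(L(A_i)\cap N)$ in $K_i$.
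On the group of $N$-valued functions $f$ on the vertices with $f(o)=0$, define
\[
 \Psi(f)=\big((f(\del^+E)-f(\del^-E))_E,\ (f(\del^-E_i))_i\big)
 \in\prod_E N/\Z u_E\times\prod_{i=1}^l N/K_i .
\]
(The factor of the edge at $o$ is the one numbered $i=0$ in
\cite[Proposition 7.3]{Ni}.)
The weight is
\[
 \mathfrak W=w(\Gamma,\mathbf E)\cdot|\coker\Psi|\cdot\prod_{i=1}^l\delta_i,
 \qquad w(\Gamma,\mathbf E)=\prod_E w(E)\prod_{i=1}^l w(E_i).
\]
Let $\Ntrop$ be the sum of the weights of all matching marked tropical curves
of degree $\Delta$ with a stop at $p$.

\begin{prop}\label{weight}
$\sum_{\Gamma\in\mathcal T}|\det M_\Gamma|=\Delta!\,\Ntrop$.
\end{prop}

\begin{proof}
Let $\Gamma\in\mathcal T$ and let $E_i$ be the edge containing $y_{e+i}$.
If some $v_E$ vanished we could collapse $E$, and if $u_{E_i}\in L(A_i)$ we
could slide $y_{e+i}$ to $\del^-E_i$.
Either move would give a non-simple matching tree.
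So $\Gamma$ is a tropical curve, and its marks are determined by the edges
$E_i$.
Hence $\mathcal T$ is the set of labelled matching marked tropical curves.

A non-trivial automorphism of a marked curve would interchange the two branches
beyond some vertex $y_m$.
These would contain no mark, so $\ev$ would not depend on $s_m$, contrary to
Lemma \ref{invertible}.
Thus each curve has $\Delta!$ non-isomorphic labellings, and it remains to show
$|\det M_\Gamma|=\mathfrak W$.

Take as coordinates the lengths $\ell_E$ of the bounded edges and the distances
$\ell_i$ from $\del^-E_i$ to $y_{e+i}$.
This is a unimodular change from the $s_m$.
The $i$-th component of $M_\Gamma$ becomes
\[
 \ell_i\,w(E_i)u_{E_i}+\sum_{E<E_i}\ell_E\,w(E)u_E,
\]
where $E<E_i$ means $E\subset[o,\del^-E_i]$.
Dividing each column by its weight divides the determinant by
$w(\Gamma,\mathbf E)$.
The resulting map sends the $\ell_i$-axis into the rank one lattice
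$K_i/(L(A_i)\cap N)$, with index $\delta_i$.
So it is block triangular, and the remaining diagonal block is
\[
 M':(\ell_E)_E\longmapsto\Big(\sum_{E<E_i}\ell_Eu_E\Big)_i\in\prod_i N/K_i .
\]
Finally, the differences $f(\del^+E)-f(\del^-E)$ can be prescribed freely and
determine $f$.
So the first component of $\Psi$ is onto with kernel $\bigoplus_E\Z u_E$, and
on this kernel the second component is $M'$.
Hence $|\det M'|=|\coker\Psi|$.
\end{proof}

\section{Discs in toric degeneration}

\subsection{Boundary condition and constraints}
As in \cite{Ni}, we rescale so that $p$ and the $a_i$ lie in $N$; this is a
base change in $t$.
Over $\C^*$ a toric degeneration is by construction a product $X\times\C^*$,
where $X$ is the toric variety of the asymptotic fan.
The boundary condition and the constraints of \cite[\S\S5.4, 5.5]{Ni} are orbit
closures in the total space.
Their fibers over $t\ne0$ are
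\begin{gather*}
 Z_{0,t}=\{P_0t^p\},\qquad \mathcal L_t=\G_\R(N)\cdot P_0t^p,\\
 Z_{i,t}=\overline{\G(L(A_i)\cap N)\cdot P_it^{a_i}}\qquad(1\le i\le l)
\end{gather*}
for fixed points $P_0,\dots,P_l\in\G(N)$.
We use only these formulas.
So $X$ may be any toric variety whose fan contains the rays through the $v_j$.
(If one of these rays is missing from the asymptotic fan in
\cite[Theorem 9.2]{Ni}, both counts there are zero by the choice of the
degeneration.)

A holomorphic map $\varphi:(D,\del D)\to(X,\mathcal L_t)$ is \emph{torically
transverse of degree} $\Delta$ if it meets the toric boundary at exactly $e$
points $z_1,\dots,z_e$, which can be numbered so that $\varphi(z_j)$ lies in the
open orbit of the divisor of the ray through $v_j$, with multiplicity the
divisibility of $v_j$.
Equivalently, near $z_j$ the map $\varphi(x)$ is $(x-z_j)^{v_j}$ times a
holomorphic map to $\G(N)$.
Such a numbering is again called a labelling.

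\begin{defn}
$\Nhol(t)$ is the number of tuples $(\varphi,x_0,\dots,x_l)$, up to
automorphisms of $D$, where $\varphi$ is as above, $x_0\in\del D$, the points
$x_1,\dots,x_l$ are interior, and $\varphi(x_i)\in Z_{i,t}$ for $0\le i\le l$.
\end{defn}

\subsection{Blaschke products}
Let $H=\{x\in\C\mid\re x>-\frac12\}$, identify $D$ with
$\overline H\cup\{\infty\}$, and put
\[
 b(x,z)=\frac{x-z}{1+x+\bar z}\qquad(z\in H).
\]
As a function of $x\in D$ it is holomorphic, its only zero is a simple one at
$z$, it has modulus $1$ on $\del D$, and $b(\infty,z)=1$.
Let $\mathcal S_t$ be the set of $z=(z_1,\dots,z_{e+l})\in H^{e+l}$ such that
$z_1=0$, the points $z_1,\dots,z_e$ are distinct, and the map
\[
 \varphi_z(x)=P_0t^p\prod_{j=1}^e b(x,z_j)^{v_j}
\]
satisfies $\varphi_z(z_{e+i})\in Z_{i,t}$ for $1\le i\le l$.

\begin{lem}\label{blaschke}
$\#\mathcal S_t=\Delta!\,\Nhol(t)$.
\end{lem}

\begin{proof}
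The automorphisms of $D$ fixing $\infty$ form a torsion-free group which acts
simply transitively on $H$.
So a labelled disc has a unique representative with $x_0=\infty$ and $z_1=0$.
No non-trivial element of this group permutes $z_1,\dots,z_e$, so the $\Delta!$
labellings of a disc are non-isomorphic.
Put $z_{e+i}=x_i$.
Each character of $\varphi/\varphi_z$ is holomorphic, has no zero, and has
modulus $1$ on $\del D$.
By the maximum principle it is constant, and it is $1$ at $\infty$.
Hence $\varphi=\varphi_z$.
Conversely, every $z\in\mathcal S_t$ gives a labelled disc $\varphi_z$.
\end{proof}

If $z_{e+i}\notin\{z_1,\dots,z_e\}$, the $i$-th incidence condition is
equivalent to
\begin{equation}\label{incidence}
 \prod_{j=1}^e b(z_{e+i},z_j)^{v_j}=P_iP_0^{-1}\,t^{a_i-p}
 \qquad\text{in }\G(\Lambda_i).
\end{equation}
If $z_{e+i}=z_k$ with $k\le e$, the condition implies that $v_k=0$ in
$\Lambda_i$ and that \eqref{incidence} holds with the $k$-th factor omitted.
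Indeed, let $\mu$ annihilate $L(A_i)$, with its sign chosen so that
$\langle\mu,v_k\rangle\ge0$.
Then $\chi^\mu$ is regular at $\varphi_z(z_k)\in Z_{i,t}$, so by continuity its
value there is $\chi^\mu(P_it^{a_i})$.
This is non-zero, so $\langle\mu,v_k\rangle=0$, and both claims follow.

\section{From discs to trees}

The function $\rho=|b|<1$ is the pseudo-hyperbolic metric on $H$.
(It is $\tanh(d/2)$ for the hyperbolic distance $d$, and $\tanh$ is increasing
and subadditive on $[0,\infty)$.)
Put $g=-\log\rho\in(0,\infty]$.

Let $z\in H^{e+l}$ with $z_1,\dots,z_e$ distinct.
For each $m\ge2$ choose, among the pairs $(m,j)$, one for which $z_j$ is nearest
to $z_m$ in the metric $\rho$.
Call this index $\kappa(m)$ and put $s_m=g(z_m,z_{\kappa(m)})$.
If $z_m=z_{\kappa(m)}$, which can happen only for $m>e$, let $s_m$ instead be
any positive number larger than all $g(z_j,z_k)$ with $j<k\le e$.

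\begin{lem}\label{approx}
In the tree $\Gamma(\kappa,s)$, every pair with $z_m\ne z_j$ satisfies
\[
 |g(z_m,z_j)-(m|j)|\le m\log2 .
\]
\end{lem}

\begin{proof}
Let $k=\kappa(m)$.
For $j=k$ the difference is zero, so let $j\ne k$.
The triangle inequality and $\rho(z_m,z_k)\le\rho(z_m,z_j)$ give
\[
 \tfrac12\rho(z_m,z_j)\le\max\{\rho(z_m,z_k),\,\rho(z_k,z_j)\}
 \le2\rho(z_m,z_j).
\]
So $g(z_m,z_j)$ is within $\log2$ of $\min\{s_m,g(z_k,z_j)\}$.
Compare this with \eqref{min} and use induction on $m$.
\end{proof}

\begin{prop}\label{localize}
For small $t$ and every $z\in\mathcal S_t$, there is $\Gamma\in\mathcal T$ such
that for all pairs $z_m\ne z_j$ and
\[
 g(z_m,z_j)=\lambda\,(m|j)_\Gamma+O(1).
\]
\end{prop}

\begin{proof}
Construct $\kappa$ and $s$ from $z$ as above, and let $\sigma$ be a chamber for
$\kappa$ containing $s$.
Applying $-\log|\cdot|$ to \eqref{incidence} and using Lemma \ref{approx}, we
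obtain
\[
 M_\sigma s=\lambda a+O(1).
\]
So the distance from $a$ to the cone $M_\sigma(\sigma)$ is $O(1/\lambda)$.
These cones are polyhedral, hence closed, and there are finitely many of them.
For small $t$ it follows that $a=M_\sigma s^0$ with $s^0\in\sigma$.
By Lemma \ref{invertible}, $M_\sigma$ is invertible, and therefore
\[
 s=\lambda M_\sigma^{-1}a+O(1)=\lambda s^0+O(1).
\]
This bounds $s$ in terms of $t$ alone.
If $z_m=z_j$ for some pair, we could have chosen $s_m$ above this bound, so that
case does not occur.
Lemma \ref{approx} now gives $g(z_m,z_j)=\lambda s^0_{c(m,j)}+O(1)$, and we take
$\Gamma=\Gamma(\kappa,s^0)$.
\end{proof}

\section{From trees to discs}

Fix $\Gamma=\Gamma(\kappa,s)\in\mathcal T$ and write $M=M_\Gamma$, so that
$Ms=a$.
The differences
\[
 q_m=z_m-z_{\kappa(m)}\qquad(2\le m\le e+l)
\]
are linear coordinates on $\{z\in\C^{e+l}\mid z_1=0\}$.
Write $q_m=\exp(-\zeta_m)$ and consider the closed convex set
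\[
 B=\{\zeta\in\C^r\mid\ |\re\zeta_m-\lambda s_m|\le\sqrt\lambda
 \text{ for all }m\}.
\]
Let $\Omega_\Gamma\simeq B/2\pi\ii\Z^r$ be the corresponding set of points $z$.

\begin{lem}\label{monomial}
For small $t$ we have $\Omega_\Gamma\subset H^{e+l}$, and for every pair
\[
 b(z_m,z_j)=\pm\exp\big(-\zeta_{c(m,j)}-\eta_{mj}(\zeta)\big)\qquad\text{on }B.
\]
Here the sign is constant, $\eta_{mj}$ is $2\pi\ii\Z^r$-periodic, and
$\eta_{mj}$ and its first real derivatives are $o(1)$ uniformly on $B$.
In particular
\begin{equation}\label{rough}
 g(z_m,z_j)=\lambda\,(m|j)_\Gamma+O(\sqrt\lambda)\qquad\text{on }\Omega_\Gamma .
\end{equation}
\end{lem}

\begin{proof}
We have $z_m-z_j=q_m+(z_{\kappa(m)}-z_j)$, and there is no tie in \eqref{min}.
By induction on $m$, it follows that $z_m-z_j$ is $\pm q_c$, where $c=c(m,j)$,
plus an integral combination of the $q_k$ with $s_k>s_c$.
Thus
\[
 b(z_m,z_j)=\pm q_c\,\frac{1+\sum_{s_k>s_c}n_k\,q_k/q_c}{1+z_m+\bar z_j},
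 \qquad n_k\in\Z,
\]
and $z_m$, $z_j$ are sums of some of the $q_k$.
All $s_k$ are positive, so each $q_k$, and each ratio $q_k/q_c$ in the sum, is
$o(1)$ on $B$.
They are exponentials of linear forms in $\zeta$, so their derivatives are
$o(1)$ too.
Take $-\eta_{mj}$ to be the principal logarithm of the fraction.
\end{proof}

By \eqref{rough}, $z_m\ne z_j$ on $\Omega_\Gamma$ for all pairs.
So $\mathcal S_t\cap\Omega_\Gamma$ is defined by the equations
\eqref{incidence}.
By \eqref{M} and Lemma \ref{monomial}, they read
\begin{equation}\label{system}
 \exp\big(-M\zeta-\eta(\zeta)\big)=\epsilon Pt^a\qquad\text{in }\G(\Lambda),
\end{equation}
where $\eta=(\sum_j\eta_{e+i,j}v_j)_i$, $P=(P_iP_0^{-1})_i$, and $\epsilon$ is a
constant with $\epsilon^2=1$.

\begin{prop}\label{count}
For small $t$, $\#(\mathcal S_t\cap\Omega_\Gamma)=|\det M|$.
\end{prop}

\begin{proof}
Write $\epsilon Pt^a=\exp(-\lambda a-\gamma)$.
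Then $\re\gamma$ does not depend on $t$.
Equation \eqref{system} says that, for some $\nu\in\Lambda$, the point $\zeta$
is fixed by
\[
 \Phi_\nu(\zeta)=\lambda s+M^{-1}\big(\gamma+2\pi\ii\,\nu-\eta(\zeta)\big).
\]
Since $M$ is real, $\re\Phi_\nu=\lambda s+O(1)$ on $B$, and the derivative of
$\Phi_\nu$ is $o(1)$.
Both bounds are independent of $\nu$.
So for small $t$ every $\Phi_\nu$ is a contraction of $B$ into itself, and has
exactly one fixed point $\zeta(\nu)$.
Different $\nu$ give different fixed points, and the periodicity of $\eta$ gives
\[
 \zeta(\nu+Mk)=\zeta(\nu)+2\pi\ii\,k\qquad(k\in\Z^r).
\]
Hence the solutions modulo $2\pi\ii\Z^r$ correspond bijectively to
$\Lambda/M\Z^r$.
\end{proof}

We have not required the marked points $x_i$ to be distinct.
For general $P_i$, as in \cite{Ni}, this holds automatically.

\begin{lem}\label{distinct}
If $P$ lies outside a certain finite union of hypersurfaces of $\G(\Lambda)$ and
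$t$ is small, then $z_{e+1},\dots,z_{e+l}$ are distinct for every
$z\in\mathcal S_t\cap\Omega_\Gamma$.
\end{lem}

\begin{proof}
Suppose $z_m=z_{m'}$ with $m>m'>e$.
For small $t$, \eqref{rough} forces $(m|j)=(m'|j)$ for all $j\le e$.
So $s_m=s_{m'}$, $\kappa(m)=\kappa(m')$ and $q_m=q_{m'}$.
Let $\mu\ne0$ be the integral linear form on $\Lambda$ with
$\mu(M\zeta)=(\det M)(\zeta_m-\zeta_{m'})$ for all $\zeta$.
Then $\mu(a)=0$, and applying $\chi^\mu$ to \eqref{system} gives
$\chi^\mu(P)=\pm1+o(1)$.
It suffices to exclude $\chi^\mu(P)=\pm1$.
\end{proof}

\section{The number of discs}

\subsection{Main theorem}

\begin{thm}[{\cite[Theorem 9.2]{Ni}}]\label{main}
Let $(p,A_1,\dots,A_l)$ be a general constraint for $\Delta$, and let $X$ and
$P_0,\dots,P_l$ be as in Subsection 4.1.
There is $\varepsilon>0$ such that
\[
 \Nhol(t)=\Ntrop\qquad\text{for all }t\in\C\text{ with }0<|t|<\varepsilon .
\]
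\end{thm}

\begin{proof}
The set $\mathcal T$ is finite, and a tree is determined by the numbers $(m|j)$.
So by \eqref{rough} the sets $\Omega_\Gamma$ are disjoint for small $t$.

They also cover $\mathcal S_t$.
Let $z\in\mathcal S_t$, and take $\Gamma=\Gamma(\kappa,s)$ from Proposition
\ref{localize}, with $\kappa$ now chosen as small as possible.
Since $(m|1)>0$ and $z_1=0$, we have $|z_m/(1+z_m)|=\rho(z_m,z_1)=o(1)$, so
$z_m=o(1)$ for all $m$.
Therefore
\[
 -\log|q_m|=g(z_m,z_{\kappa(m)})+o(1)=\lambda s_m+O(1),
\]
and $z\in\Omega_\Gamma$ for small $t$.
Lemma \ref{blaschke} and Propositions \ref{count} and \ref{weight} now give
\[
 \Delta!\,\Nhol(t)=\#\mathcal S_t=\sum_{\Gamma\in\mathcal T}|\det M_\Gamma|
 =\Delta!\,\Ntrop.\qedhere
\]
\end{proof}

The invariance under perturbation \cite[Proposition 9.1]{Ni} can be read off
from the same formula.

\begin{cor}
The general constraints form an open dense set of $a\in\Lambda_\Q$, on which
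$\Ntrop$ is locally constant.
\end{cor}

\begin{proof}
The non-general $a$ are the images under the $M_\sigma$ of the faces where an
inequality is an equality.
These images are finitely many closed cones of dimension less than $r$.
In their complement each $M_\sigma(\sigma)$ is closed, and it is open by Lemma
\ref{invertible}.
Finally, $\Delta!\,\Ntrop$ is the sum of $|\det M_\sigma|$ over the chambers
with $a\in M_\sigma(\sigma)$ in which $\kappa$ is as small as possible, that is,
$c(m,j)\ne m$ for $j<\kappa(m)$.
\end{proof}

\begin{rem}
Two conventions of \cite{Ni} need a comment.
First, marked edges are called distinct there, while \cite{NS} and Definition
\ref{tropical} allow repetitions.
Second, the edge at the stop is not allowed to be marked there.
If $d_i\ge1$ it cannot be $E_i$ anyway, since the $i$-th component of $M_\Gamma$
would have rank at most $1<d_i+1$.
If hyperplane constraints are admitted, one must allow this marking and assume
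that the hyperplanes miss $p$, as in Lemma \ref{compare}.
The last two examples below show that the equality fails without these
conventions.
\end{rem}

\subsection{Examples}
We take $p=0$ and $P_0=1$.

\subsubsection{Two ends and one point}
Let $n=e=2$, let $v_1,v_2$ be independent, and let
$A_1=\{\alpha v_1+\beta v_2\}$ with $\alpha\beta\ne0$ and $\alpha\ne\beta$.
A matching tree has $(3|1)=\alpha$ and $(3|2)=\beta$.
So for small $t$ there are $|\det(v_1,v_2)|$ discs if $\alpha,\beta>0$, and none
otherwise.
This includes the jump found in \cite[\S9.2.1]{Ni}.

\subsubsection{Two marks on one edge}
Let $v_1,v_2,v_3$ be the standard basis of $\Z^3$, and take the lines
$A_1=\{(1,*,3)\}$ and $A_2=\{(*,2,4)\}$.
Matching means $(4|1)=1$, $(4|3)=3$, $(5|2)=2$ and $(5|3)=4$.
Then $R_1$ and $R_2$ leave $R_3$ at distances $1$ and $2$ from $o$, and both
marks lie on the unbounded edge of $R_3$.
This tree is simple and $|\det M_\Gamma|=1$.
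So there is one disc, although no matching curve has distinct marked edges.

\subsubsection{A hyperplane}
Let $n=2$, $e=1$, $v_1=(1,0)$ and $A_1=\{(k,*)\}$.
In the unit disc model the only map is $x\mapsto(x,1)$, and the constraint is
$x_1=ct^k$, where $c$ is the first coordinate of $P_1$.
For $k>0$ and small $t$ there is one solution, and its mark lies on the edge at
the stop.
For $k=0$ the hyperplane contains $p$, and the number of solutions depends on
whether $|c|<1$.

\end{document}
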